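\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\sU{{\mathsf U}}
\def\sX{{\mathsf X}}
\def\sP{{\mathsf P}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\def\d{{\mathrm d}}
\def\eps{\varepsilon}

\title{Sequential Empirical Coordination\\ Under an Individual Attention Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender coordinates $N$ agents through a causal public signal whose rate is within $\eps$ of the mutual information limit. We determine the order of the number of signal bits that an agent must read on average. For arbitrary state processes and finite action sets, there is a dichotomy. If at every informative stage two actions induce mutually singular posteriors, then a constant number of bits suffices, even at $\eps=0$. Otherwise the number is $\Theta(\log(1/\eps))$. Its leading constant lies between a Chernoff and a Bhattacharyya expression, which are within a factor of two in general and coincide for symmetric posteriors. As a consequence, every finite memoryless source can be compressed to its entropy, with $o(N)$ redundancy, so that each symbol is recovered from a constant expected number of bits. For Gaussian and Gauss--Markov sources under squared error, the answer is $\Theta(\log\log(1/\eps))$.
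\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{utual} information is widely used to model the limited ability of a decision-maker to absorb data, both in control under communication constraints \cite{Tat} and in the economics of rational inattention \cite{Sims}. Its operational justification comes from coding many tasks together. In the coordination framework of Cuff, Permuter, and Cover \cite{CPC}, extended to general alphabets in \cite{Rag}, a sender sees $N$ independent states and must induce $N$ actions with prescribed joint statistics. Shafieepoorfard and Raginsky \cite{SR} solved the causal version of this problem: the required rate is the directed information from states to actions. They interpret their result as a model of an authority that guides many agents of limited capacity through one public signal.

That interpretation raises a question which the coding theorem does not answer. The \emph{rate per agent} is small, but an agent who uses a random tree code must read the \emph{entire} signal to find its own action. What should be small is the number of bits that an agent actually inspects. We call its expected value the \emph{attention}. Coding the agents in separate groups makes the attention independent of $N$, but polynomial in $1/\eps$, where $\eps$ is the excess rate.

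For a single time step, this is the problem of locally decodable source coding \cite{MHMP,MCW14,MCW15}. Mazumdar, Chandar, and Wornell \cite{MCW15} compress a memoryless source losslessly with $O(\eps^{-1}\log(1/\eps))$ probes per symbol. They show that $\Omega(\log(1/\eps))$ probes are needed in the worst case for non-dyadic sources, and they obtain logarithmic bounds for lossy coding of a class of discrete sources. Related bounds for succinct data structures appear in \cite{Pat,Vio}. Expected probe counts were studied by Vatedka and Tchamkerten \cite{VT}, whose bounds also diverge as $\eps\to0$. Recently, Horacsek et al.\ \cite{HLSVZ} sampled dyadic product laws with constant locality at any fixed excess rate, and showed that the dyadic assumption is necessary for constant worst-case locality. Sparse-graph codes approach the rate-distortion function \cite{WM,GV}, but codes with sparse generator matrices stay bounded away from it for the binary symmetric source \cite{DWR,KU}.

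The main contribution of this paper is to determine the order of the minimal attention over all adaptive and nonlinear decoders, in the sequential setting of \cite{SR}. There are three regimes:
\begin{center}
\begin{tabular}{l|l}
Target & Attention at excess rate $\eps$\\ \hline
finite actions, a singular pair of posteriors at each stage & $\Theta(1)$, also at $\eps=0$\\
Gaussian or Gauss--Markov, squared error & $\Theta(\log\log(1/\eps))$\\
finite actions, all other targets & $\Theta(\log(1/\eps))$
\end{tabular}
\end{center}
The first regime includes lossless compression of every finite memoryless source, dyadic or not. Thus the tradeoff between redundancy and locality in \cite{MCW15,Vio} disappears when probes are counted in expectation. For typical lossy problems it persists. For example, a Bernoulli$(p)$ source at Hamming distortion $0<D<p\le1/2$ requires attention exactly
\[
\left(\frac{2\,[h_2(p)-h_2(D)]}{-\log (4D(1-D))}+o(1)\right)\log\frac1\eps .
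\]

The achievability proof uses the likelihood encoder \cite{Cuff}, Knuth--Yao sampling \cite{KY}, and the second-moment method for sparse codes. The use of a second code layer to separate nearby messages is familiar from compound codes \cite{WM}. The new ingredient is that this layer is carried by agents whom the message itself selects. These agents divide the message bits among themselves around a circle, in the manner of consistent hashing \cite{Kar}, so that no bit is left unchecked. The converse applies a single-bit hypothesis test under a tilted measure of Arimoto's type \cite{Ari}, modified to penalize probes.

Two things are not achieved here. The leading constant is determined only up to a factor of two for asymmetric posteriors, and only up to a constant factor in the Gaussian case. Also, our encoders are not computationally efficient.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:problem} defines attention. The achievability and converse theorems are in Section~\ref{sec:main}. Section~\ref{sec:examples} treats lossless compression, Hamming distortion, and Gauss--Markov sources. The two lemmas on which the proofs rest are established in Appendices~\ref{app:cover} and~\ref{app:converse}.

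\section{Preliminaries and Notations}\label{sec:prelim}

All spaces are standard Borel. We write $[N]=\{1,\dots,N\}$ and $x_{[N]}=(x_1,\dots,x_N)$. Since we count bits, $\log$ is the binary logarithm, $\ln$ is the natural one, and $h_2$ is the binary entropy function.

\subsection{Test functions and samplers}

For a class $\cF$ of measurable functions bounded by $1$, put $\|\nu\|_\cF=\sup_{f\in\cF}|\int f\,\d\nu|$. We take classes to be countable, to avoid questions of measurability. The class is \emph{universal Glivenko--Cantelli} (uGC) if, for every law $P$, the empirical measure of $N$ i.i.d.\ samples converges to $P$ almost surely in this seminorm. Finite classes are uGC.

We use the theorem of Knuth and Yao \cite{KY}: any discrete law $Q$ can be sampled exactly by reading fair bits one at a time, using at most $H(Q)+2$ bits on average. If $Q$ has $a$ atoms, the probability of reading more than $L$ bits is at most $a2^{-L}$.

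\subsection{Information-theoretic preliminaries}\label{ssec:triple}

One stage of the problem is described by a triple $(S,Y,U)$. Here $S$ is a finite-valued \emph{context}, $Y$ is a state, and $U$ is a countable-valued action. Let $Q(u|s)=\Pr[U=u|S=s]$, and for pairs $(s,u)$ of positive probability let
\[
w(s,y,u)=\frac{\Pr[U=u|S=s,Y=y]}{Q(u|s)} .
\]
This is the density of the posterior $P_{Y|S=s,U=u}$ with respect to $P_{Y|S=s}$. We have $I:=I(Y;U|S)=\E\log w(S,Y,U)$. For $0<\lambda<1$ define
\[
\beta_\lambda(s;u,u')=\int w(s,y,u)^{1-\lambda}\,w(s,y,u')^{\lambda}\,P_{Y|S=s}(\d y),\qquad \beta=\beta_{1/2}.
\]
When the action set is finite, the largest Bhattacharyya and Chernoff distances between posteriors are
\begin{equation}\label{eq:BC}
B=\max_{s,u,u'}\,[-\log\beta(s;u,u')],\qquad
C=\max_{s,u,u'}\ \sup_{0<\lambda<1}\,[-\log\beta_\lambda(s;u,u')].
\end{equation}
The maxima are over $(s,u)$ and $(s,u')$ of positive probability. Since $\log\beta_\lambda$ is convex in $\lambda$ and nonpositive,
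\begin{equation}\label{eq:two}
B\le C\le 2B.
\end{equation}
Moreover, $B>0$ if and only if $I>0$, and $B=\infty$ if and only if two posteriors with a common context are mutually singular.

\section{Problem formulation}\label{sec:problem}

Fix a horizon $T$, a state space $\sX$, and a finite action set $\sU$. As in \cite{SR}, the target is a strategic measure
\[
\Pr^\pi_\mu(\d x_{[T]},u_{[T]})=\mu(\d x_{[T]})\prod_{t\in[T]}\pi^{(t)}(u_t|x_{[t]},u_{[t-1]}),
\]
where the state law $\mu$ and the causal policy $\pi$ are arbitrary. Agent $n\in[N]$ has a state path $X_{[T],n}$. These paths are i.i.d.\ with law $\mu$, and only the sender observes them.

\begin{definition}
A \emph{sequential $N$-code with local decoding} consists of:
\begin{itemize}
\item messages $M_t\in\{0,1\}^{k_t}$, $t\in[T]$, where $M_t$ is a measurable function of $X_{[t],[N]}$;
\item for each $t$ and $n$, a deterministic decision tree that adaptively probes bits of $M_1,\dots,M_t$ and outputs $U_{t,n}\in\sU$.
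\end{itemize}
If $q_n$ is the number of distinct bits that agent $n$ probes during the whole horizon, the \emph{attention} of the code is $N^{-1}\sum_n\E q_n$.
\end{definition}

Under $\Pr^\pi_\mu$, stage $t$ is described by the triple
\begin{equation}\label{eq:stage}
(S,Y,U)=(U_{[t-1]},X_{[t]},U_t).
\end{equation}
Let $R_t=I(X_{[t]};U_t|U_{[t-1]})$, and let $B_t$ and $C_t$ be the distances \eqref{eq:BC} for this triple. By causality,
\begin{equation}\label{eq:chain}
R_1+\dots+R_t=I(X_{[t]};U_{[t]}).
\end{equation}
Write $\sP_N$ for the empirical measure of the $N$ trajectories $(X_{[T],n},U_{[T],n})$.

\begin{definition}
For $\eps\ge0$, let $A(\eps)$ be the infimum of the numbers $a$ with the following property. For every uGC class $\cF$ on $\sX^T\times\sU^T$, there are $N$-codes with attention at most $a+o(1)$ such that, as $N\to\infty$,
\[
k_t\le N(R_t+\eps)+o(N)\quad\text{for all } t,\qquad \E\|\sP_N-\Pr^\pi_\mu\|_\cF\to0 .
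\]
\end{definition}

\begin{remark}{\em
The output entropy of such a code is at most $\sum_tk_t$, and test functions of a single pair $(x_t,u_t)$ are allowed. Hence, for finite action sets, applying our codes to a near-optimal policy in the variational problem of \cite{SR} also attains the sequential rate-distortion function of that paper.}
\end{remark}

\section{Main results}\label{sec:main}

We answer two questions:
\begin{enumerate}
\item When can the rates $R_t$ be attained with bounded attention?
\item When they cannot, how fast must the attention grow as $\eps\to0$?
\end{enumerate}
Let $\cT=\{t:R_t>0\}$ be the set of informative stages. We use the convention $R_t/\infty=0$.

\begin{theorem}[Achievability]\label{thm:ach}
As $\eps\to0$,
\[
A(\eps)\le\Big(\sum_{t\in\cT}\frac{R_t}{B_t}+o(1)\Big)\log\frac1\eps .
\]
If $B_t=\infty$ for every $t\in\cT$, then $A(0)<\infty$.
\end{theorem}

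\begin{proof}
The work is done by Lemma~\ref{lem:cover} in Appendix~\ref{app:cover}, which constructs a random local decoder for one stage. We apply it to each triple \eqref{eq:stage} with $t\in\cT$, using a single contrast ($J=1$). Take $(s^*,u^0,u^1)$ attaining $B_t$, let $Q_1^b$ be the point mass at $u^b$, and let $p_1=p$ be a small constant. Then $\beta_1=2^{-B_t}$. Put $\ell=\log(1/\eps)$ and choose the remaining parameters as follows.
\begin{itemize}
\item If $B_t=\infty$, take $\delta_0=0$, $r=32$, $k_t=\lceil NR_t+N^{2/3}\rceil$, and $K$ a large constant. Condition \eqref{eq:cond} holds because $8^{32}\delta^2\le\delta/8$ for small $\delta$. The probe bound \eqref{eq:cost} is then $a_t=O(1)$.
\item If $B_t<\infty$, take $\delta_0=\eps/\ell^2$, $k_t=\lfloor N(R_t+\eps)\rfloor$, $K=\lceil\sqrt\ell\,\rceil$, and
\[
r=\left\lceil\frac{\log(8/\delta_0)}{-\log(\beta_1+8\delta_1^{1/16})}\right\rceil=(1+o(1))\frac{\ell}{B_t}.
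\]
For small $\eps$ we have $r\le\delta_1^{-1/2}$ and $h_2(\delta_0)=o(\eps)$, so the lemma applies. The probe bound is $a_t=(R_t/B_t+o(1))\ell$.
\end{itemize}
For $t\notin\cT$ take $k_t=0$. The random decoder then consists of independent samples from $Q(\cdot|s)$, one for each agent and each context $s$. Draw the decoders $\cC_1,\dots,\cC_T$ independently.

\emph{The sender.} Let $\Lambda_t(m)$ and $Z_t$ be the quantities \eqref{eq:Z} at stage $t$, evaluated at the actual states and past actions. The sender picks $m$ with probability $2^{-k_t}\Lambda_t(m)/\max(Z_t,1)$, and declares failure with the remaining probability $(1-Z_t)^+$. One extra flag bit per stage announces whether a failure has occurred so far. If it has, the agents take a default action and read nothing else.

\emph{Coordination.} Define an ideal law of the states, decoders, and messages by
\begin{equation}\label{eq:ideal}
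\Pr^*(\d x,\d c_{[T]},m_{[T]})=\mu^{\otimes N}(\d x)\prod_{t\in[T]}P_{\cC_t}(\d c_t)\,2^{-k_t}\Lambda_t(m_t).
\end{equation}
By Lemma~\ref{lem:cover}(a), the $t$th factor is a probability kernel that draws the actions independently from $\pi^{(t)}$. So under $\Pr^*$ the trajectories are i.i.d.\ with law $\Pr_\mu^\pi$.

On the event of no failure through stage $t$, the actual law up to that stage is dominated by $\Pr^*$. By this domination and Lemma~\ref{lem:cover}(c), the probability that the first failure occurs at stage $t$ tends to zero. The actual trajectories are therefore within $o(1)$ of i.i.d.\ in total variation, and $\E\|\sP_N-\Pr^\pi_\mu\|_\cF\to0$.

\emph{Attention.} The product $\prod_t\Lambda_t(m_t)$ is the density of the states given the actions, so it integrates to one in $x$. Hence, under $\Pr^*$, all decoders and messages are independent, the decoders have their original laws, and the messages are uniform. Lemma~\ref{lem:cover}(b) thus bounds the mean number of probes into $M_t$ at stage $t$ by $a_t$.

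An agent that needs the context of agent $n$ obtains it by repeating the earlier probes of agent $n$. For each $n$ this happens at most once per stage, and only on an event of probability $p$ that is independent of the earlier stages. So the mean cost $\bar a_t$ through stage $t$ satisfies $\bar a_t\le(1+p)\bar a_{t-1}+a_t$. By domination, the actual attention is at most $T+(1+p)^T\sum_ta_t$.

\emph{Removing the randomness.} Let $a(\omega)$ and $e(\omega)$ be the attention and the expected deviation, given the decoders and the sender's private randomness $\omega$. Choose $\eta_N\to0$ with $\E e=o(\eta_N)$, and fix an $\omega$ at which $a+e/\eta_N$ is at most its mean. The resulting deterministic codes have vanishing deviation and the same attention bound, up to $o(1)$. Since $p$ can be arbitrarily small, both claims follow.
\end{proof}

\begin{remark}{\em
If the decoders are regarded as common randomness, the proof gives coordination in total variation, that is, channel simulation, with the same attention.}
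\end{remark}

\begin{theorem}[Converse]\label{thm:conv}
As $\eps\to0$,
\[
A(\eps)\ge\Big(\sum_{t\in\cT}\frac{R_t}{C_t}-o(1)\Big)\log\frac1\eps .
\]
\end{theorem}

\begin{proof}
For each $t$, let $V_t$ be the function \eqref{eq:V} of Appendix~\ref{app:converse} for the triple \eqref{eq:stage}. The functions $\log V_t$ are bounded, so after scaling they form a finite uGC class. Consider codes that coordinate with respect to this class at excess rate $\eps$.

Fix $t\in\cT$ with $C_t<\infty$. Pad $M_t$ if necessary so that $k_t\ge NR_t$, and put $\Theta=M_{[t-1]}$. Under the target measure, \eqref{eq:chain} gives $\E\log V_t\ge R_1+\dots+R_t+\log(1-\eps)$. Also $I(X_{[t],[N]};\Theta)\le k_1+\dots+k_{t-1}$. Hence, for all large $N$,
\[
\sum_n\E\log V_t(X_{[t],n}|U_{[t-1],n},U_{t,n})-I(X_{[t],[N]};\Theta)\ge k_t-O(N\eps).
\]
Given $\Theta$, each $U_{t,n}$ is computed by a decision tree on $M_t$. By Lemma~\ref{lem:conv}, the mean number of bits of $M_t$ that an agent probes at time $t$ is at least $(R_t/C_t-o(1))\log(1/\eps)$. These counts involve disjoint sets of bits for different $t$, so they add.
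\end{proof}

Together with \eqref{eq:two}, the two theorems give the dichotomy.

\begin{corollary}
If every informative stage has two mutually singular posteriors with a common context, then $A(0)<\infty$. Otherwise $A(\eps)=\Theta(\log(1/\eps))$. If, in the latter case, $B_t=C_t$ for all $t\in\cT$, then
\[
\lim_{\eps\to0}\frac{A(\eps)}{\log(1/\eps)}=\sum_{t\in\cT}\frac{R_t}{B_t}.
\]
\end{corollary}

The equality $B_t=C_t$ holds whenever the posteriors are pairwise reversible in the sense of Shannon, Gallager, and Berlekamp \cite{SGB}, meaning that each $\beta_\lambda$ is minimized at $\lambda=1/2$.

\section{Examples and bounds}\label{sec:examples}

\subsection{Lossless compression}

When $T=1$ and $U=X$, the posteriors are point masses and $B=\infty$. In this case the attention bound holds for every coordinate, and not only on average over coordinates.

\begin{theorem}\label{thm:lossless}
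Let $P$ be a law on a finite set with entropy $H>0$. There is a constant $a(P)$ with the following property. Whenever $(k_N-NH)/\sqrt N\to\infty$, there are deterministic $k_N$-bit codes for $X_{[N]}\sim P^{\otimes N}$ such that
\[
\Pr[U_{[N]}\ne X_{[N]}]\to0\qquad\text{and}\qquad \max_{n\in[N]}\E q_n\le a(P)\quad\text{for all large }N.
\]
\end{theorem}

Unless $P$ is uniform on its support, the central limit theorem shows that this condition on $k_N$ is necessary for vanishing error even without a locality constraint.

\begin{proof}
We may assume $k_N\le2NH$. Use the code of Theorem~\ref{thm:ach} with $k=k_N-1$ and $K\ge3$. When the sender does not fail, $\Lambda(M)>0$, which means $U_{[N]}=X_{[N]}$. Given the decoder, each message is sent without failure with probability at most $2^{-k}$. It therefore suffices to bound the expected cost of each agent under a uniform message.

We use the terminology of Appendix~\ref{app:cover}. Let $L=\lceil\log^2N\rceil$. For a window of $L$ consecutive agents, consider the sign bits and the first $L$ bits of each tape. These are at most $3L^2$ affine forms in the message. The linear parts of $j$ given forms sum to zero only if at least half of their addresses repeat an earlier address. This has probability at most $(4j(K+1)/k)^{jK/2}$. Since
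\[
N\sum_{j=1}^{3L^2}(3L^2)^j\big(4j(K+1)/k\big)^{jK/2}\to0,
\]
with high probability the forms in every window are linearly independent. Under a uniform message they are then i.i.d.\ fair bits.

For such a decoder, agent $n$ goes beyond the window ending at $n$, or beyond the first $L$ bits of a tape, with probability at most $(1-p)^{L-1}+O(L2^{-L})=o(1/N)$. In that case it reads at most $k_N$ bits. Otherwise it reads its own tapes, the marks of a geometrically distributed number of agents, and at most $r\lceil k/N\rceil$ assigned bits per position visited. The expected cost is bounded by a constant depending only on $P$.

Finally, fix the sender's choice independently for each source sequence. The sum $\sum_xP^{\otimes N}(x)^2$ is exponentially small. By Hoeffding's inequality, the error probability and all $N$ expected costs change by $o(1)$ with high probability.
\end{proof}

\subsection{Hamming distortion}

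Let $P$ be a law on $a\ge2$ letters, and let $0<D<(a-1)\min_xP(x)$. The rate-distortion function is $R(D)=H(P)-h_2(D)-D\log(a-1)$. Let $A_{\rm H}(\eps)$ be the least asymptotic attention of codes with rate at most $R(D)+\eps+o(1)$ and expected Hamming distortion at most $D+o(1)$.

\begin{theorem}
We have
\[
\lim_{\eps\to0}\frac{A_{\rm H}(\eps)}{\log(1/\eps)}
=\frac{R(D)}{-\log\left(2\sqrt{\frac{D(1-D)}{a-1}}+\frac{a-2}{a-1}D\right)} .
\]
\end{theorem}

\begin{proof}
The optimal test channel uses every letter. Its posterior $W(x|u)$ equals $1-D$ for $x=u$ and $D/(a-1)$ otherwise. By symmetry, $B=C$, and both equal the denominator above. Theorem~\ref{thm:ach} gives the upper bound.

For the lower bound, note that $\log W(x|u)$ is a decreasing affine function of $\1\{x\neq u\}$. The distortion constraint alone therefore gives
\[
\frac1N\sum_n\E\log V(X_n|U_n)\ge R(D)+\log(1-\eps)-o(1).
\]
Apply Lemma~\ref{lem:conv} with constant $\Theta$, after padding the message if necessary.
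\end{proof}

\subsection{Gauss--Markov sources}

Let $X_1\sim N(0,\sigma_1^2)$ and $X_{t+1}=\alpha_tX_t+\zeta_t$, with independent centered Gaussian noises $\zeta_t$. Actions are now real numbers. Fix distortion levels $0<D_t<\sigma_t^2$, where $\sigma_{t+1}^2=\alpha_t^2D_t+\E\zeta_t^2$. The sequential rate-distortion limits are $R_t=\frac12\log(\sigma_t^2/D_t)$ \cite{Tat}. Let $A_{\rm G}(\eps)$ be the least asymptotic attention of codes that have, asymptotically, rates at most $R_t+\eps$ and mean squared errors at most $D_t+\eps$ for all $t$.

\begin{theorem}\label{thm:gauss}
As $\eps\to0$,
\[
\tfrac12\log\log\tfrac1\eps-O(1)\le A_{\rm G}(\eps)\le O\big(\log\log\tfrac1\eps\big).
\]
\end{theorem}

\begin{proof}
For a given stage, drop the index $t$, put $v=\sigma^2-D$, and let $\phi_v$ be the $N(0,v)$ density.

\emph{Lower bound.} Consider the first stage. Let $\Delta_n$ be the conditional relative entropy of the law of $X_n$ given $U_n$ with respect to $N(U_n,D)$. Then
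\[
\Delta_n=I(X_n;U_n)-R+\frac{\log e}{2D}\big(\E(X_n-U_n)^2-D\big).
\]
Since $\sum_nI(X_n;U_n)\le k$, the average of $\Delta_n$ is $O(\eps)$. So all but a fraction $O(\sqrt\eps)$ of the agents have $\Delta_n\le\sqrt\eps$.

For such an agent, let $\psi$ be the characteristic function of $U_n$. Pinsker's inequality gives $|\psi(z)e^{-Dz^2/2}-e^{-\sigma^2z^2/2}|\le2\eps^{1/4}$. Define $z_0>0$ by $e^{Dz_0^2/2}=\eps^{-1/8}$. Then $|\psi(z)|\le e^{-vz^2/2}+2\eps^{1/8}$ for $|z|\le z_0$. By positivity of the Fej\'er kernel,
\[
\Pr[U_n=u]\le\frac1{z_0}\int_{-z_0}^{z_0}\Big(1-\frac{|z|}{z_0}\Big)e^{-izu}\psi(z)\,\d z=O(1/z_0)\qquad\text{for all }u .
\]
The leaves of a decision tree form a prefix code, so $\E q_n\ge H(U_n)\ge\log z_0-O(1)$. This proves the lower bound.

\emph{Upper bound, one stage.} We use a discrete Gaussian reproduction law, as in lattice Gaussian coding \cite{LB}. Let $Q(u)\propto\phi_v(u)$ on the lattice $\rho\mathbb Z$, where $\exp(-2\pi^2vD/(\sigma^2\rho^2))=\eps^4$. Let $U\sim Q$ and $Y=U+N(0,D)$, with no context. We have
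\[
\phi_v(u)\phi_D(y-u)=\phi_{\sigma^2}(y)\,\phi_{vD/\sigma^2}(u-vy/\sigma^2).
\]
By Poisson summation, the density of $Y$ is therefore $(1+O(\eps^4))\phi_{\sigma^2}(y)$, uniformly in $y$. Consequently:
\begin{itemize}
\item $I(Y;U)=R+O(\eps^4)$ and $H(U)=\frac12\log\log(1/\eps)+O(1)$.
\item $\E w=O\big(\sum_uQ(u)e^{u^2/(2\sigma^2-D)}\big)=O(1)$, because $2\sigma^2-D>2v$.
\item $\beta(u,u')=e^{-(u-u')^2/(8D)}$, so the constant $\kappa$ of Appendix~\ref{app:cover} is bounded away from zero.
\end{itemize}

For $j\in[J]$ let $E_j=[2^{j/2},2^{(j+1)/2})$. Define contrasts by $Q_j^0=Q(\cdot|E_j)$, $Q_j^1=Q(\cdot|-E_j)$, and $p_j=Q(E_j)/2$. We may take $\beta_j=e^{-2^j/(2D)}$. Uniformly in small $\eps$, we have $2^{-c_12^j}\le p_j\le O(2^{-c_22^j})$ for positive constants $c_1,c_2$. In particular, the entropy of the marks is bounded.

Take $\delta_0=\eps^2$. Given a small $\delta>\delta_0$, choose the largest $j$ with $c_12^j\le\frac18\log(1/\delta)$. This $j$ lies in $[J]$ for a suitable $J=O(\log\log(1/\eps))$. It satisfies $p_j\ge\delta^{1/8}$ and $\beta_j\le\delta^{c_3}$ for a constant $c_3>0$. So \eqref{eq:cond} holds with $r$ and $K$ independent of $\eps$. Lemma~\ref{lem:cover} now gives a decoder for $Y$ of rate $R+\eps$ and cost $O(J+H(U))=O(\log\log(1/\eps))$.

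\emph{Upper bound, $T$ stages.} We describe the operations for one agent. Put $G_1=X_1$. At stage $t$, the sender generates $Y_t$ from $G_t$ through a maximal coupling of $N(0,\sigma_t^2)$ with the law of $Y$ above. It encodes $Y_t$ as in Theorem~\ref{thm:ach}, and the agent decodes a lattice point $\tilde U_t$. Set
\[
U_1=\tilde U_1,\qquad U_{t+1}=\alpha_tU_t+\tilde U_{t+1},\qquad G_{t+1}=\alpha_t(Y_t-\tilde U_t)+\zeta_t .
\]
Form the ideal law as in \eqref{eq:ideal}, including the coupling kernels. Under it the agents are i.i.d., and by induction $Y_t-\tilde U_t\sim N(0,D_t)$ and $G_{t+1}\sim N(0,\sigma_{t+1}^2)$. Thus the lemma applies at each stage, and the failure probability vanishes.

The uniform density bound gives $\E^*(G_t-Y_t)^2=O(\eps^4)$. The difference $e_t=(X_t-U_t)-(Y_t-\tilde U_t)$ satisfies $e_1=G_1-Y_1$ and $e_{t+1}=\alpha_te_t+G_{t+1}-Y_{t+1}$. Hence $\E^*(X_t-U_t)^2=D_t+O(\eps^2)$.

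Let the default action after a failure be $0$. By domination, the law of large numbers, and uniform integrability, the expected excess of each empirical squared error over $D_t+\eps$ tends to zero. Fix the randomness as in Theorem~\ref{thm:ach}.
\end{proof}

\appendices

\section{A soft-covering lemma with local decoding}\label{app:cover}

Let $(S,Y,U)$ be as in Section~\ref{ssec:triple}, with $I>0$ and $H(U|S)<\infty$. Put
\[
\chi^2=\E\, w(S,Y,U)-1,\qquad \kappa=\tfrac14\E[1-\beta(S;U,U')]>0,
\]
where $U'$ is a conditionally independent copy of $U$ given $S$. For a finite action set, $\chi^2\le|\sU|-1$.

\begin{definition}
A \emph{system of $J$ contrasts} consists of a context $s^*$ of positive probability and, for each $j\in[J]$, numbers $p_j>0$ and $\beta_j\in[0,1]$ and laws $Q_j^0,Q_j^1$ on the actions, such that:
\begin{itemize}
\item $\sum_jp_j(Q_j^0+Q_j^1)/2\le Q(\cdot|s^*)/4$;
\item $\beta(s^*;u,u')\le\beta_j$ whenever $Q_j^0(u)Q_j^1(u')>0$.
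\end{itemize}
We write $p=\sum_jp_j\le1/4$ and $\bar h=H(1-p,p_1,\dots,p_J)+2$.
\end{definition}

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a finite upper bound on $\chi^2$, $1/\kappa$, $\bar h$, $I$, and $1/I$. There are $c>0$ and $K_0$, depending only on $\Gamma$, for which the following holds.

Let $K\ge K_0$ be an integer, $\delta_1=2^{-cK}$, $\delta_0\in[0,1/2)$, and let $r\le\delta_1^{-1/2}$ be a positive integer. Suppose that for every $\delta\in(\delta_0,\delta_1]$ there is $j\in[J]$ with
\begin{equation}\label{eq:cond}
p_j\Pr[S=s^*]\ge\delta^{1/8},\qquad(\beta_j+8\delta^{1/16})^r\le\delta/8 .
\end{equation}
Let $k=k_N\le2NI$ be such that $\Delta_N:=(1-h_2(\delta_0))k-NI$ satisfies $\Delta_N/\sqrt N\to\infty$. Then there is a random decoder, which maps a message $m\in\{0,1\}^k$ and contexts $S_{[N]}$ to actions $U_{[N]}(m)$, with the following properties. Here $(S_n,Y_n)$ are i.i.d.\ copies of $(S,Y)$, independent of the decoder.
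\begin{enumerate}
\item[(a)] For fixed $m$ and contexts, the $U_n(m)$ are independent with laws $Q(\cdot|S_n)$.
\item[(b)] For fixed $m$, the expected number of probes per agent is at most
\begin{equation}\label{eq:cost}
(K+1)\big[(J+1)\bar h+H(U|S)+3\big]+Jrk/N .
\end{equation}
Each context $S_n$ is consulted by at most one other agent, and only on an event of probability $p$ determined by $m$ and the decoder.
\item[(c)] $\E(1-Z)^+\to0$ as $N\to\infty$, where
\begin{equation}\label{eq:Z}
\Lambda(m)=\prod_nw(S_n,Y_n,U_n(m)),\qquad Z=2^{-k}\sum_m\Lambda(m).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c=1/(8\Gamma^2)$. We enlarge $K_0$ finitely many times below. For large $N$, we have $1/\Gamma\le k/N\le2\Gamma$.

\emph{Step 1: the decoder.} A \emph{random form} is a function
\[
m\mapsto z\oplus m_{i_1}\oplus\dots\oplus m_{i_{K'}},
\]
where the bit $z$, the length $K'\in\{K,K+1\}$, and the addresses $i_1,i_2,\ldots\in[k]$ are uniform and independent. Using independent random forms, give each agent a \emph{sign bit}, an infinite \emph{mark tape}, and an infinite \emph{sample tape}. A form is evaluated only when it is needed.

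Place the agents on a circle. For each $j\in[J]$, draw $r$ independent uniform injections $[k]\to[N]\times[\lceil k/N\rceil]$. The first coordinate of each injection \emph{assigns} every message bit to a position on the circle.

Agent $n$ runs a Knuth--Yao sampler on its mark tape to draw a \emph{mark} in $\{0,\dots,J\}$ with law $(1-p,p_1,\dots,p_J)$. It is a \emph{$j$-carrier} if its mark is $j\ge1$ and $S_n=s^*$. It then proceeds as follows.
\begin{itemize}
\item A $j$-carrier walks backwards around the circle until it finds the preceding $j$-carrier $n^-$. It evaluates the marks on the way, and consults a context only when the mark is $j$. Its \emph{arc} is $(n^-,n]$, or the whole circle if it is the only $j$-carrier. Let $b_n$ be the sum modulo $2$ of its sign bit and of all message bits assigned to its arc by the $r$ injections for $j$, counted with multiplicity. The agent uses its sample tape to draw $U_n(m)$ from $Q_j^{b_n}$.
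\item Any other agent uses its sample tape to draw $U_n(m)$ from $\tilde Q(\cdot|S_n)$. Here $\tilde Q(\cdot|s)=Q(\cdot|s)$ for $s\ne s^*$, and
\[
(1-p)\tilde Q(\cdot|s^*)=Q(\cdot|s^*)-\sum_jp_j(Q_j^0+Q_j^1)/2 .
\]
Note that $\tilde Q\ge\frac34Q$. For such an agent, let $b_n$ be its sign bit.
\end{itemize}
Almost surely, all samplers terminate on all $2^k$ messages.

For fixed $m$, all forms take i.i.d.\ fair values. Because of the sign bits, the $b_n$ are i.i.d.\ fair and independent of the tapes. This proves (a).

A form costs at most $K+1$ probes. On average, an agent evaluates at most $1+\bar h+H(U|S)+2$ of its own forms. For each $j$ the arcs are disjoint. So each mark is evaluated by at most one other agent for that $j$, and the parities use at most $rk$ probes in total. The context $S_n$ is consulted only if the mark of $n$ is nonzero, and then only by a carrier with the same mark. This proves (b).

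To prove (c), put $\Lambda_0=2^{NI+\Delta_N/2}$ and
\[
\tilde\Lambda(m)=\Lambda(m)\1\{\Lambda(m)\le\Lambda_0\},\qquad\tilde Z=2^{-k}\sum_m\tilde\Lambda(m)\le Z .
\]
By (a), $\E\tilde Z$ is the probability that a sum of $N$ i.i.d.\ copies of $\log w(S,Y,U)$ is at most $NI+\Delta_N/2$. These have finite variance, since $\E w<\infty$ and $\E w^{-1}\le1$. So $\E\tilde Z\to1$, and it suffices to show $\E\tilde Z^2\le1+o(1)$.

Fix messages $m,m'$ at Hamming distance $\delta k$, and put $\theta=1-2\delta$. Primes will refer to $m'$. The values of a random form at $m$ and $m'$ are fair bits with correlation
\[
\varphi=\theta^K(1+\theta)/2 .
\]
They differ with probability at most $(K+1)\delta$. If $\xi,\xi'$ are the values of a tape at $m,m'$, and $f$ is a square-integrable function with values in a Hilbert space, the Walsh expansion gives
\begin{equation}\label{eq:walsh}
\E\langle f(\xi),f(\xi')\rangle\le\|\E f\|^2+|\varphi|\big(\E\|f\|^2-\|\E f\|^2\big).
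\end{equation}

\emph{Step 2: distant pairs, $\delta>K^{-1/2}$.} Fix the contexts and states, and write
\[
w(S_n,Y_n,U_n(m))=f_n+(-1)^{b_n}g_n,
\]
where $f_n,g_n$ are functions of the two tapes of agent $n$. Then $\E f_n=1$ and $\E f_n^2+\E g_n^2=\sum_uQ(u|S_n)w(S_n,Y_n,u)^2$.

Condition on the injections and on all tape values at $m$ and $m'$. The pairs $(b_n,b_n')$ are then independent, with fair marginals and correlations $\pm\varphi$. So the conditional mean of $\Lambda(m)\Lambda(m')$ is a product of nonnegative factors
\[
f_nf_n'\pm\varphi g_ng_n'\le f_nf_n'+|\varphi|\,|g_ng_n'| .
\]
The right-hand sides are independent across $n$. Apply \eqref{eq:walsh} to $f_n$ and the Cauchy--Schwarz inequality to $g_n$, and then average over contexts and states. This gives
\[
\E\Lambda(m)\Lambda(m')\le(1+|\varphi|\chi^2)^N .
\]
On $-1\le\theta\le1-2K^{-1/2}$, the function $|\theta|^{K-3}(1+\theta)/2$ tends to zero uniformly as $K\to\infty$. So for $K\ge K_0$ the last bound is at most $\exp(k|\theta|^3/4)$.

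For uniform $m'$, the variable $\theta$ is an average of $k$ independent signs. Hence $k|\theta|^3\to0$ in probability. Also $\E\exp(3k\theta^2/8)\le2$, so $\exp(k|\theta|^3/4)$ is uniformly integrable. Distant pairs therefore contribute at most $1+o(1)$ to $\E\tilde Z^2$.

For all other pairs we use $\tilde\Lambda(m)\tilde\Lambda(m')\le\Lambda_0\sqrt{\Lambda(m)\Lambda(m')}$. After integrating out the states, their contribution is at most
\begin{equation}\label{eq:near}
\Lambda_02^{-k}\sum_{0\le d\le k/\sqrt K}\binom kd\Psi(d/k),\qquad
\Psi(\delta):=\E\prod_n\beta\big(S_n;U_n(m),U_n(m')\big)\le1 .
\end{equation}

\emph{Step 3: intermediate pairs, $\delta_1<\delta\le K^{-1/2}$.} Replace the $n$th factor of $\Psi$ by $1$ unless agent $n$ has mark $0$ at both messages. That event has probability at least $1-2p\ge1/2$. The resulting factors are i.i.d.

Given the context $s$, apply \eqref{eq:walsh} to the unit vector $\sqrt{w(s,\cdot,u)}\in L^2(P_{Y|S=s})$, where $u$ is drawn from $\tilde Q(\cdot|s)$ by the sample tape. The mean of $1-\beta$ is then at least $1-\varphi$ times its value for two independent draws from $\tilde Q(\cdot|s)$. Since $\tilde Q\ge\frac34Q$ and $\frac12\cdot\frac9{16}\ge\frac14$,
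\[
\Psi(\delta)\le\big(1-\kappa(1-\varphi)\big)^N\le\exp\big(-N\kappa\min\{1/2,K\delta\}\big).
\]
We have $\binom k{\delta k}\le(e/\delta)^{\delta k}$. By the choice of $c$, for $K\ge K_0$ and $\delta$ in this range,
\[
(k/N)\,\delta\ln(e/\delta)\le(\kappa/2)\min\{1/2,K\delta\}.
\]
So these terms contribute $o(1)$ to the sum in \eqref{eq:near}.

\emph{Step 4: close pairs, $\delta_0<\delta\le\delta_1$.} Choose $j$ as in \eqref{eq:cond}. We claim that
\begin{equation}\label{eq:close}
\Psi(\delta)\le\exp(-N\delta^{3/8}/4)+(\beta_j+8\delta^{1/16})^{r\delta k}.
\end{equation}
Put $a=\delta^{1/8}$ and $g=\lceil a^{-2}\rceil\le2a^{-2}$. Since $\delta\ge1/k$, we have $g=O(N^{1/4})$. Cut the circle into $N_g=\lfloor N/g\rfloor$ blocks with lengths between $g$ and $2g$.

Call a block \emph{bad} if it contains no $j$-carrier at $m$, or if it contains an agent whose mark or sign bit differs between $m$ and $m'$. Blocks are bad independently. For $K\ge K_0$, each is bad with probability at most
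\[
(1-a)^g+2g(\bar h+1)(K+1)\delta\le a/8 ,
\]
because $a\le2^{-cK/8}$. By the Chernoff bound, the probability of at least $aN_g$ bad blocks is at most $(e/8)^{aN_g}\le\exp(-Na^3/4)$. This is the first term of \eqref{eq:close}.

Now fix contexts, tapes, and sign bits with fewer than $aN_g$ bad blocks. The $\delta k$ bits on which $m$ and $m'$ differ have $r\delta k$ assignments under the injections for $j$. Reveal these one at a time, and call them \emph{balls}. A ball is \emph{good} if its block and both adjacent blocks are not bad and contain no earlier ball.

The positions at which the next ball would not be good make up a fraction at most $6a+6gr\delta k/N\le7a$ of the circle. Here we used $r\le\delta^{-1/2}$ and $K\ge K_0$. At most half of the slots of an injection are ever revealed. So each ball fails to be good with conditional probability at most $14a$.

The arc containing a good ball lies in the three blocks around it, together with the two carriers that delimit the arc. It is therefore the same arc at $m$ and $m'$, and it contains no earlier ball. If there are $G$ good balls and $\bar G$ others, at least $(G-\bar G)^+$ of these arcs end up containing exactly one ball. The carrier of such an arc has $b_n\ne b_n'$, so its factor in $\Psi$ is at most $\beta_j$.

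With $z=\max\{\beta_j,4\sqrt a\}\le1$, the conditional mean of the product is thus at most
\[
\E z^{G-\bar G}\le(z+14a/z)^{r\delta k}\le(\beta_j+8\sqrt a)^{r\delta k}.
\]
This proves \eqref{eq:close}.

Multiply \eqref{eq:close} by $\binom kd\le(e/\delta)^d$, where $d=\delta k\ge1$. For $K\ge K_0$, the first term becomes at most $\exp(-N\delta^{3/8}/8)\le\exp(-Nk^{-3/8}/8)$, and these terms sum to $o(1)$. By \eqref{eq:cond}, the second term becomes at most $(e/8)^d$, and these terms sum to less than $1$.

\emph{Step 5: conclusion.} The terms with $d\le\delta_0k$ contribute at most $2^{kh_2(\delta_0)}$ to the sum. So \eqref{eq:near} is at most
\[
\Lambda_02^{-k}\big(2^{kh_2(\delta_0)}+1+o(1)\big)=O(2^{-\Delta_N/2})\to0 .
\]
Hence $\tilde Z\to1$ in $L^2$, which proves (c).
\end{proof}

\section{Technical lemmas for the proof of Theorem~\ref{thm:conv}}\label{app:converse}

Let $(S,Y,U)$ have a finite action set, with $I>0$ and $C<\infty$. Let $g(y|s,u)$ be the density of $P_{Y|S=s,U=u}$ with respect to $P_Y$. It is bounded by $1/\Pr[S=s,U=u]$. Introduce a dummy action $*$ with $g(y|s,*)=\sum_uQ(u|s)g(y|s,u)$. If $Q(u|s)=0$, set $g(\cdot|s,u)=g(\cdot|s,*)$. If $s$ has probability zero, set $g=1$. Finally, put
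\begin{equation}\label{eq:V}
V(y|s,u)=(1-\eps)g(y|s,u)+\eps .
\end{equation}
The first lemma is a form of the classical lower bound for binary hypothesis testing \cite{SGB}.

\begin{lemma}\label{lem:test}
For every $\eta>0$ there is $\sigma<\infty$ such that, for all $d$, all contexts $s_i$, and all $u_i,u_i'\in\sU\cup\{*\}$,
\[
\int\min\Big\{\prod_{i=1}^dg(y_i|s_i,u_i),\ \prod_{i=1}^dg(y_i|s_i,u_i')\Big\}\,\d P_Y^{\otimes d}\ge2^{-(C+\eta)d-\sigma\sqrt d}.
\]
\end{lemma}

\begin{proof}
Let $g,g'$ be two of the densities with a common context. By joint concavity, $\int_{gg'>0}g^{1-\lambda}g'^{\lambda}\,\d P_Y\ge2^{-C}$ for $0<\lambda<1$, and by continuity this holds on $[0,1]$. There are finitely many pairs. By Dini's theorem, we can choose $\sigma$ so that each integral, restricted to $\{|\log(g'/g)|\le\sigma\}$, is at least $2^{-C-\eta}$ for all $\lambda\in[0,1]$.

Let $f,f'$ be the two products, restricted to the product of these sets. Put $\iota=\log(f'/f)$ and $\Upsilon(\lambda)=\log\int f^{1-\lambda}f'^{\lambda}\ge-(C+\eta)d$. Let $\lambda$ minimize $\Upsilon$ on $[0,1]$, and let $\E_\lambda$ refer to the product law with density $2^{-\Upsilon(\lambda)}f^{1-\lambda}f'^\lambda$. Then
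\[
\int\min\{f,f'\}=2^{\Upsilon(\lambda)}\,\E_\lambda2^{\min\{-\lambda\iota,\,(1-\lambda)\iota\}} .
\]
The mean $\E_\lambda\iota=\Upsilon'(\lambda)$ is zero if $0<\lambda<1$, nonnegative if $\lambda=0$, and nonpositive if $\lambda=1$. In each case the exponent is at least $-|\iota-\E_\lambda\iota|$. The variance of $\iota$ is at most $\sigma^2d$, so Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $Y_{[N]}$ be i.i.d.\ with law $P_Y$, jointly distributed with a finite-valued $\Theta$ and a message $M\in\{0,1\}^k$, where $k\ge NI$. Suppose that each $S_n$ is a function of $\Theta$, and that $U_n$ is computed from $M$ by a decision tree, depending on $\Theta$, which makes $q_n$ probes. If
\begin{equation}\label{eq:hyp}
\sum_n\E\log V(Y_n|S_n,U_n)-I(Y_{[N]};\Theta)\ge k-cN\eps
\end{equation}
for a constant $c$, then $q:=N^{-1}\sum_n\E q_n\ge(I/C-o(1))\log(1/\eps)$ as $\eps\to0$, uniformly in $N$.
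\end{lemma}

\begin{proof}
The idea is that a message bit read by few agents cannot be determined from the states. This is false under the actual law, where $M$ may be a function of $Y_{[N]}$. We therefore pass to a tilted law under which it is true.

Put $\ell=\log(1/\eps)$ and fix $\eta\in(0,1)$. Implied constants depend only on $\eta$, $c$, and the law of $(S,Y,U)$. We may assume that $q\le(I/C)\ell$ and that no tree probes a bit twice.

\emph{Step 1: truncation.} Let $G(L)=N^{-1}\sum_n\Pr[q_n>L]$, so that $\sum_{L\ge0}G(L)=q=O(\ell)$. The sum of $1/L$ over the integers in $[\eps^{\eta-1},\eps^{-1}]$ is of order $\ell$. So some integer $L$ in this range has $G(L)=O(1/L)$.

Stop each tree after $L$ probes, with output $*$ if it has not finished. Call the new outputs $\tilde u_n(m)$, and let $\Phi(m)$ be the total number of probes. Both depend on $\Theta$. Since $V(y|s,u)\le O(1)\,V(y|s,*)$ and $\eps\le1/L$, inequality \eqref{eq:hyp} holds for the truncated trees with right-hand side $k-O(N/L)$.

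\emph{Step 2: tilting.} Put $\tau=1/(L\sqrt\ell)$, $\alpha=1+\ell^{-2}$, and $\gamma=1-1/\alpha$. For each value of $\Theta$, and with $y=y_{[N]}$, define
\begin{gather*}
\Pi(m,y)=2^{-k}\prod_nV(y_n|S_n,\tilde u_n(m)),\qquad F(m,y)=2^{-\tau\Phi(m)}\Pi(m,y),\\
Z(y)=\sum_mF(m,y)^\alpha,\qquad\Xi=\int Z^{1/\alpha}\,\d P_Y^{\otimes N},\qquad
\nu(m,y)=\frac{F(m,y)^\alpha Z(y)^{-\gamma}}{\Xi}.
\end{gather*}
Both $\Pi$ and $\nu$ are probability densities with respect to the product of counting measure and $P_Y^{\otimes N}$. We have $\nu(m|y)=F^\alpha/Z$, and so $\nu(m,y)=F(m,y)\,\nu(m|y)^\gamma/\Xi$. Taking logarithms and expectations under $\nu$ gives
\begin{equation}\label{eq:Xi}
\log\Xi=-D(\nu\|\Pi)-\tau\E_\nu\Phi-\gamma H_\nu(M|Y_{[N]}).
\end{equation}
On the other hand, $Z(y)^{1/\alpha}\ge F(m,y)$ for every $m$. The Donsker--Varadhan inequality, applied to the actual law given $\Theta$, and Step 1 give
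\[
\E\log\Xi\ge\E\log F(M,Y_{[N]})-I(Y_{[N]};\Theta)\ge-\tau Nq-O(N/L).
\]
Let $\bar\Phi$ and $\bar H$ be the averages over $\Theta$ of $\E_\nu\Phi$ and $H_\nu(M|Y_{[N]})$. Comparison with \eqref{eq:Xi} yields
\begin{equation}\label{eq:upper}
\bar\Phi\le N\big(q+O(\sqrt\ell)\big),\qquad\bar H=O(N\ell^3/L).
\end{equation}

\emph{Step 3: flipping one bit.} Let $m^i$ be $m$ with bit $i$ flipped, and let $M_{-i}$ denote all bits but the $i$th. By the chain rule and the bound $h_2(x)\ge2\min\{x,1-x\}$,
\begin{equation}\label{eq:flip}
H_\nu(M|Y_{[N]})\ge\sum_iH_\nu(M_i|M_{-i},Y_{[N]})\ge\sum_i\sum_m\int\min\{\nu(m,y),\nu(m^i,y)\}\,\d P_Y^{\otimes N}.
\end{equation}
Fix $m$ and $i$. Let $\mathcal A$ be the set of agents whose truncated trees probe bit $i$ on input $m$, and let $d=d_i(m)=|\mathcal A|$. All other agents behave identically on $m$ and $m^i$. In particular, $|\Phi(m)-\Phi(m^i)|\le Ld$.

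Fix the states outside $\mathcal A$. For $m'\in\{m,m^i\}$, consider
\[
\frac{\nu(m',y)}{\prod_{n\in\mathcal A}V(y_n|S_n,\tilde u_n(m'))}=\text{const}\cdot2^{-\tau\Phi(m')}F(m',y)^{\alpha-1}Z(y)^{-\gamma}.
\]
The range of $\log V$ has length $O(\ell)$. So, as $(m',y_{\mathcal A})$ varies, $\log F$ varies by at most $\tau Ld+O(\ell d)$, and $\log Z$ by at most $O(\ell d)$. The logarithm of the displayed ratio therefore varies by at most
\[
\alpha\tau Ld+(\alpha-1)\,O(\ell d)=O(d/\sqrt\ell).
\]
Now integrate over $y_{\mathcal A}$, using $V\ge(1-\eps)g$ and Lemma~\ref{lem:test}. With $C'=C+\eta+O(\ell^{-1/2})$, we get
\[
\int\min\{\nu(m,y),\nu(m^i,y)\}\,\d P_Y^{\otimes\mathcal A}\ge2^{-C'd-\sigma\sqrt d}\int\nu(m,y)\,\d P_Y^{\otimes\mathcal A}.
\]
Substitute this into \eqref{eq:flip} and average over $\Theta$. The function $d\mapsto2^{-C'd-\sigma\sqrt d}$ is convex, and $\sum_id_i(m)=\Phi(m)$. By Jensen's inequality,
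\[
\bar H\ge k\,2^{-C'\bar d-\sigma\sqrt{\bar d}},\qquad\bar d:=\frac{\bar\Phi}k\le\frac{q+O(\sqrt\ell)}{I}.
\]
Compare this with \eqref{eq:upper}, and use $k\ge NI$ and $\log L\ge(1-\eta)\ell$. We obtain
\[
\frac{(C+\eta)\,q}{I}\ge(1-\eta)\ell-O(\sqrt\ell).
\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
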